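\documentclass[letterpaper, 11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\On}{\mathbb{O}_n}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
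\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Wold decomposition without Nica-covariance]{Wold Decomposition on Self-Similar Graphs without Nica-Covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Wold-type decomposition for the isometric representations of an arbitrary self-similar action of a monoid on a directed graph. Nica-covariance is not assumed, and every component other than the unitary-row unitary one is given by an explicit model with complete unitary invariants. For the Baumslag-Solitar monoid $BS(m,n)^+$, the weak bi-shifts are classified by contractive analytic functions from the disc to $\cB(\cE^m,\cE)$, independently of $n$. In particular, the weak bi-shifts of every odometer semigroup are in natural bijection with those of a pair of commuting isometries.
\end{abstract}

\maketitle

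\section{Introduction}

The Wold decomposition splits an isometry into a unitary and a multiple of the unilateral shift. Much of its strength lies in the second summand, which has a concrete model and a complete invariant. For a family of isometries, one can usually split off the components on which some of the operators are unitary. The difficulty is to describe what remains.

Suciu \cite{Suciu} began this study for semigroups of isometries. S\l oci\'nski \cite{Slocinski} decomposed a doubly commuting pair into four components, on which each isometry is unitary or pure. Popovici \cite{Popovici} treated all commuting pairs, at the cost of replacing the pure-pure component by a \emph{weak bi-shift}. Commuting pairs also have two complete models. That of Berger, Coburn and Lebow \cite{BCL} uses a unitary and a projection, and that of Bercovici, Douglas and Foias \cite{BDF} uses a contractive analytic function. The first has been extended to product systems over $\bN^2$ \cite{STV}, and the second to pairs satisfying $V_1V_2=V_2\varphi(V_1)$ for an automorphism $\varphi$ of the disc \cite{GS}.

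B.~Li \cite{Li} obtained the analogue of Popovici's decomposition for the odometer semigroup $\On$, whose isometric representations consist of an isometry $W$ and a row isometry $\{V_1,\dots,V_n\}$. He identified the weak bi-shift component when the representation is Nica-covariant. Li and Yang \cite{LY} extended the Nica-covariant decomposition to self-similar actions of $\bN$ on finite source-free graphs, under a nondegeneracy assumption, and pointed out the difficulty of dropping Nica-covariance. Ghatak, Rakshit, Sarkar and Suryawanshi \cite{GRSS} described the representations of $\On$ whose row isometry is pure, and Suryawanshi \cite{Sur} encoded the isometric ones by inner functions. None of these results describes a general weak bi-shift, on which neither $W$ nor the row isometry need be pure.

In this paper, we give such a description for every self-similar action of a monoid $P$ on a directed graph. We obtain the four-fold decomposition, together with a model and complete unitary invariants for the last three components (Theorem \ref{thm.main}). When $P$ is an Ore monoid, a weak bi-shift is determined by its compression to the pure part of the representation of $P$, and we determine all such compressions. When $P=\bN$, the invariant is one contractive analytic function (Theorem \ref{thm.N}). This yields a functional model for the Baumslag-Solitar monoids (Theorem \ref{thm.BS}). For $\On$ the invariant is
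\[\Theta(z)=P_{\ker W^*}(I-zW^*)^{-1}V_1|_{\ker W^*},\]
and the weak bi-shifts correspond exactly to the contractive analytic functions with no constant unitary summand. We also derive invariants of Berger-Coburn-Lebow type, a criterion for a S\l oci\'nski decomposition, and a structure theorem for the universal C*-algebra of isometric representations of $\On$. The idea of triangularizing one operator along the Wold decomposition of another comes from \cite{BDF}, whose model is the case $m=n=1$ of Theorem \ref{thm.BS}.

As in the classical theorem, the unitary-row unitary component is left as it stands. For general $P$, the pure isometric representations of $P$ itself are part of the data, which is unavoidable since the graph may have no edges. We end with examples. Two of them show that the Ore condition is exactly what makes the compression a complete invariant for submonoids of groups (Example \ref{ex.Ore}), and that the results fail without the customary orthogonality of the ranges of the $V_i$ (Example \ref{ex.orth}).

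\section{Preliminary}

Subspaces are closed, and $P_\cM$ denotes the projection onto $\cM$. A \emph{Schur function} is an analytic function $\Theta:\bD\to\cB(\cG,\cE)$ with contractive values. The contractions $H^2(\cG)\to H^2(\cE)$ that intertwine the shifts are exactly the multiplication operators $M_\Theta$ by Schur functions. The operator $M_\Theta$ is an isometry if and only if $\Theta$ is inner, and it is unitary if and only if $\Theta$ is a constant unitary \cite[Chapter V]{SF}.

The \emph{transfer function} of a unitary $U=(U_{ij}):\cG\oplus\cL\to\cE\oplus\cL$ is the Schur function $U_{11}+zU_{12}(I-zU_{22})^{-1}U_{21}$. The unitary part of the contraction $U_{22}$ is a direct summand of $U$ and does not affect this function. We call $U$ \emph{simple} if that part is zero. The following result can be found in \cite{Brodskii}.

\begin{theorem}[Brodskii]\label{thm.coll}
Every Schur function is the transfer function of a simple unitary. If two simple unitaries $U,U'$ have the same transfer function, there is exactly one unitary $Y:\cL\to\cL'$ with $(I\oplus Y)U=U'(I\oplus Y)$.
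\end{theorem}

Let $E=(E^0,E^1,r,s)$ be an arbitrary directed graph. A Hilbert space is \emph{graded} if it comes with a decomposition $\cH=\bigoplus_{x\in E^0}\cH^x$. We write $Q_x$ for the projection onto $\cH^x$. A subspace is graded if it is invariant for all $Q_x$, and an operator is graded if it intertwines these projections. For a graph with one vertex, the grading can be ignored. Put
\[E\otimes\cH=\bigoplus_{e\in E^1}\cH^{s(e)}.\]
We write $e\otimes h$ for the vectors in the summand indexed by $e$, and give them degree $r(e)$. A graded operator $X$ induces $1\otimes X:e\otimes h\mapsto e\otimes Xh$. Applying the construction $k$ times gives $E^{\otimes k}\otimes\cH$.

A graded operator $V:E\otimes\cH\to\cH$ has entries $V_eh=V(e\otimes Q_{s(e)}h)$. It is an isometry exactly when $\{Q_x,V_e\}$ is a Toeplitz-Cuntz-Krieger family, which for one vertex means a row isometry. We call such a $V$ a \emph{row unitary} if it is onto. We call it \emph{pure} if it is not a row unitary on any nonzero graded subspace that reduces all $V_e$. Set $V^{(0)}=I$ and $V^{(k+1)}=V(1\otimes V^{(k)})$. The next theorem is due to Popescu \cite{Popescu} for one vertex and to Muhly and Solel \cite{MS} in general.

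\begin{theorem}[Popescu, Muhly-Solel]\label{thm.row}
For a graded isometry $V:E\otimes\cH\to\cH$,
\[\cH=\Big(\bigcap_{k\geq0}\ran V^{(k)}\Big)\oplus\Big(\bigoplus_{k\geq0}V^{(k)}(E^{\otimes k}\otimes\ker V^*)\Big).\]
These are the largest graded reducing subspaces on which $V$ is a row unitary and pure, respectively.
\end{theorem}

Suppose that a monoid $P$ acts on $E^0$ by bijections. A \emph{$P$-space} $(\cH,W)$ is a graded Hilbert space with a unital homomorphism $p\mapsto W_p$ into its isometries, such that $W_pQ_x=Q_{p\cdot x}W_p$. It is \emph{unitary} if every $W_p$ is unitary. As in \cite{Suciu}, let $\cH_u$ be the closed span of all subspaces $\cM$ with $W_p\cM=\cM$ for all $p$. This is the largest such subspace, and it reduces $W$. It is graded, because the closed span of the spaces $Q_x\cH_u$ has the same property. We call $W$ \emph{pure} if $\cH_u=\{0\}$, and we call $\cH\ominus\cH_u$ the \emph{pure part} of $W$.

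A \emph{minimal unitary extension} of a $P$-space $(\cD,D)$ is a unitary $P$-space $(\cR,Z)$ containing $\cD$ as a graded subspace, such that $Z_p|_\cD=D_p$ and no proper subspace of $\cR$ containing $\cD$ reduces $Z$. The monoid $P$ is \emph{Ore} if it is cancellative and $Pp\cap Pq\neq\emptyset$ for all $p,q$.

\begin{theorem}[Laca]\label{thm.Laca}
If $P$ is Ore, every $P$-space $(\cD,D)$ has a minimal unitary extension. It is unique up to a graded intertwining unitary that fixes $\cD$.
\end{theorem}

This is proved in \cite{Laca} without gradings, where it is also shown that $\bigcup_pZ_p^*\cD$ is dense in $\cR$. The only possible grading takes $\cR^x$ to be the closure of the directed union $\bigcup_pZ_p^*\cD^{p\cdot x}$. These spaces are pairwise orthogonal, they span $\cR$, and $Z_q^*\cR^{q\cdot x}=\cR^x$, as required.

A \emph{self-similar graph} $(P,E)$ consists of actions of $P$ on $E^0$ and $E^1$ by bijections, and a map $(p,e)\mapsto p|_e\in P$, such that
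\[r(p\cdot e)=p\cdot r(e),\quad s(p\cdot e)=p|_e\cdot s(e),\quad 1|_e=1,\quad (pq)|_e=p|_{q\cdot e}\,q|_e.\]
This includes the self-similar graphs of \cite{EP,LY}. If $(\cH,W)$ is a $P$-space, these axioms show that
\[\wt W_p(e\otimes h)=(p\cdot e)\otimes W_{p|_e}h\]
makes $E\otimes\cH$ a $P$-space. Since each $p$ permutes the edges, $\wt W$ is unitary whenever $W$ is.

An \emph{isometric representation} $(W,V)$ of $(P,E)$ is a $P$-space $(\cH,W)$ together with a graded isometry $V:E\otimes\cH\to\cH$ such that
\[W_pV=V\wt W_p,\qquad\text{that is,}\qquad W_pV_e=V_{p\cdot e}W_{p|_e}.\]
It is \emph{Nica-covariant} if also $W_p^*V=V\wt W_p^*$ for all $p$, which is condition (NC) of \cite{LY}. A subspace is \emph{reducing} if it reduces all $Q_x$, $W_p$ and $V_e$. An \emph{equivalence} is a unitary that intertwines all of these operators. The \emph{commutant} of a family of operators always means that of the $*$-algebra it generates.

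Every $P$-space $(\cN,Z)$ has a \emph{Fock representation} $(Z^\cF,\Lambda)$ on $\cF(\cN)=\bigoplus_{k\geq0}E^{\otimes k}\otimes\cN$. Here $Z^\cF$ acts on level $k$ by the $k$-fold iterate of $Z\mapsto\wt Z$, and $\Lambda$ is the inclusion of $E\otimes\cF(\cN)$ as the sum of the levels $k\geq1$.

For $m,n\geq1$, the Baumslag-Solitar monoid $BS(m,n)^+$ has generators $w,v_1,\dots,v_n$ and relations $wv_i=v_{i+1}$ for $i<n$ and $wv_n=v_1w^m$. These relations define a self-similar action of $\bN=\langle w\rangle$ on the graph with one vertex and $n$ loops $e_1,\dots,e_n$. An isometric representation is then an isometry $W$ and a row isometry $\{V_1,\dots,V_n\}$ that satisfy the same relations. The odometer semigroup is $\On=BS(1,n)^+$. The following is \cite[Theorem 3.10 and Propositions 3.2, 3.4, 3.7]{Li}.

\begin{theorem}[Li]\label{thm.Li}
An isometric representation of $\On$ decomposes uniquely as $\cH_{uu}\oplus\cH_{us}\oplus\cH_{su}\oplus\cH_{ws}$. The first three summands are the largest reducing subspaces on which $(W,V)$ is unitary-row unitary, unitary-pure and pure-row unitary, and the last is a weak bi-shift. Moreover, $\cH_{uu}$ is the row unitary part of $\{WV_1,\dots,WV_n\}$.
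\end{theorem}

Weak bi-shifts are defined in \cite{Li} by three purity conditions. By the propositions just cited, these conditions say exactly that $\cH_{uu}=\cH_{us}=\cH_{su}=\{0\}$.

\section{Wold decomposition for isometric representations}

Fix a self-similar graph $(P,E)$ and an isometric representation $(W,V)$ on $\cH$. Let $\cK=\cH\ominus\cH_u$ be the pure part of $W$. In general $\cK$ does not reduce $V$, but $V$ is always triangular with respect to $\cK\oplus\cH_u$.

\begin{lemma}\label{lm.tri}
We have $V(E\otimes\cH_u)\subset\cH_u$. The graded subspace $\cN=\cH_u\ominus V(E\otimes\cH_u)$ satisfies $W_p\cN=\cN$ for all $p$, and $V(E\otimes\cK)\subset\cK\oplus\cN$.
\end{lemma}

\begin{proof}
Since $\wt W$ is unitary on $E\otimes\cH_u$,
\[W_pV(E\otimes\cH_u)=V\wt W_p(E\otimes\cH_u)=V(E\otimes\cH_u).\]
The first claim follows from the maximality of $\cH_u$, and the second by taking complements in $\cH_u$. The last holds because $V(E\otimes\cK)$ is orthogonal to $V(E\otimes\cH_u)$.
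\end{proof}

The compression of $(W,V)$ to $\cK$ will be an object of the following kind.

\begin{definition}\label{defn.triple}
A \emph{characteristic pair} $(R,T)$ is a pure $P$-space $(\cK,R)$ together with a graded contraction $T:E\otimes\cK\to\cK$ such that $R_pT=T\wt R_p$ for all $p$. Put $\Delta_T=(I-T^*T)^{1/2}$ and $\cD=\overline{\ran}\,\Delta_T$. Since
\[\|\Delta_T\wt R_p\xi\|^2=\|\xi\|^2-\|R_pT\xi\|^2=\|\Delta_T\xi\|^2,\]
the formula $D_p\Delta_T=\Delta_T\wt R_p$ defines a $P$-space $(\cD,D)$. A \emph{characteristic triple} $(R,T,Z)$ is a characteristic pair together with a minimal unitary extension $(\cR,Z)$ of $(\cD,D)$. Its \emph{model} acts on $\cK\oplus\cF(\cR)$ by
\begin{equation}\label{eq.model}
W_p=\begin{pmatrix}R_p&0\\0&Z_p^\cF\end{pmatrix},\qquad V=\begin{pmatrix}T&0\\ \Delta_T&\Lambda\end{pmatrix},
\end{equation}
where $\Delta_T$ takes values in the zeroth level $\cR$ of $\cF(\cR)$.
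\end{definition}

\begin{lemma}\label{lm.model}
The model is an isometric representation. The pure part of $W$ is $\cK$, and no proper reducing subspace contains $\cK$.
\end{lemma}

\begin{proof}
The operator $V$ is an isometry because $T^*T+\Delta_T^2=I$ and $\ran\Lambda\perp\cR$. The relation $W_pV=V\wt W_p$ holds entry by entry. Since $Z^\cF$ is unitary and $R$ is pure, the pure part of $W$ is $\cK$. A reducing subspace that contains $\cK$ contains $V\xi-T\xi=\Delta_T\xi$ for all $\xi\in E\otimes\cK$. It therefore contains $\cR$ by minimality, and hence $\cF(\cR)$.
\end{proof}

We now return to the given representation $(W,V)$.

\begin{proposition}\label{prop.three}
Let $\cN_0$ be the largest subspace of $\ker V^*$ with $W_p\cN_0=\cN_0$ for all $p$. Let $\cH_c$ be the smallest reducing subspace containing $\cK$, and put
\[\cH_{uu}=\bigcap_{k\geq0}V^{(k)}(E^{\otimes k}\otimes\cH_u),\qquad \cH_{us}=\bigoplus_{k\geq0}V^{(k)}(E^{\otimes k}\otimes\cN_0).\]
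Then $\cH=\cH_{uu}\oplus\cH_{us}\oplus\cH_c$, and the following hold.
\begin{enumerate}
\item $\cH_{uu}$ is the largest reducing subspace on which $W$ is unitary and $V$ is a row unitary.
\item $\cH_{us}$ is the largest reducing subspace on which $W$ is unitary and $V$ is pure. It carries the Fock representation of $(\cN_0,W)$.
\item The restriction to $\cH_c$ is equivalent to the model of a characteristic triple with $R=W|_\cK$ and $T=P_\cK V|_{E\otimes\cK}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a graded subspace $\cM\subset\cN$ that reduces $W$, write
\[[\cM]=\bigoplus_{k\geq0}V^{(k)}(E^{\otimes k}\otimes\cM).\]
By Lemma \ref{lm.tri}, Theorem \ref{thm.row} applies to the restriction of $V$ to $\cH_u$. It gives $\cH_u=\cH_{uu}\oplus[\cN]$ and $V(E\otimes\cH_{uu})=\cH_{uu}$. By induction, each $V^{(k)}$ intertwines the actions of $P$. Thus $[\cM]$ is invariant for $W$ and $V$, and the operators $V^{(k)}$ identify it with the Fock representation of $(\cM,W)$. In particular, every $W_p$ maps $[\cN]$ onto itself, and hence maps $\cH_{uu}$ onto itself.

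By Lemma \ref{lm.tri}, $V|_{E\otimes\cK}=T+\Gamma$, where $\Gamma=P_\cN V|_{E\otimes\cK}$. Both $\cK$ and $\cN$ are graded and reduce $W$. So $T$ and $\Gamma$ are graded, and
\[R_pT=T\wt R_p,\qquad W_p\Gamma=\Gamma\wt R_p,\qquad \Gamma^*\Gamma=I-T^*T.\]
Therefore $(R,T)$ is a characteristic pair, and $\Delta_T\xi\mapsto\Gamma\xi$ identifies $(\cD,D)$ with the restriction of $W$ to $\overline{\ran}\,\Gamma$. Let $\cR\subset\cN$ be the smallest subspace that contains $\ran\Gamma$ and reduces $W$. It is graded, since $W_p$ and $W_p^*$ send homogeneous vectors to homogeneous vectors. With $Z=W|_\cR$, it is a minimal unitary extension of $(\cD,D)$. We now have
\[\cH=\cH_{uu}\oplus[\cN\ominus\cR]\oplus(\cK\oplus[\cR]).\]
All three summands are graded and invariant for $W$ and $V$, so all three are reducing. On the last one, the representation is \eqref{eq.model}. By Lemma \ref{lm.model}, this summand is $\cH_c$.

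Next we show that $\cN\ominus\cR=\cN_0$. The space $\cN\ominus\cR$ is mapped onto itself by each $W_p$. It is orthogonal to $V(E\otimes\cH_u)$ and to $V(E\otimes\cK)\subset\cK\oplus\cR$, so it lies in $\cN_0$. Conversely, $\cN_0\subset\cH_u\cap\ker V^*\subset\cN$. As $\cN_0$ reduces $W$ and is orthogonal to $\ran\Gamma$, it is orthogonal to $\cR$. In particular, $\cN_0$ is graded.

Finally, let $\cM$ be a reducing subspace on which $W$ is unitary. Then $\cM^\perp$ is reducing and contains $\cK$, so $\cM\subset\cH_{uu}\oplus\cH_{us}$. Both maximality claims follow from Theorem \ref{thm.row} applied on this space.
\end{proof}

An \emph{equivalence of characteristic pairs} is a graded unitary $X:\cK\to\cK'$ with $XR_p=R_p'X$ and $XT=T'(1\otimes X)$. An \emph{equivalence of characteristic triples} consists of such an $X$ and a graded unitary $Y:\cR\to\cR'$ with $YZ_p=Z_p'Y$ and $Y\Delta_T=\Delta_{T'}(1\otimes X)$. By minimality, $Y$ is determined by $X$.

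\begin{proposition}\label{prop.equiv}
The equivalences between two models are exactly the operators $X\oplus\bigoplus_{k\geq0}(1^{\otimes k}\otimes Y)$, where $(X,Y)$ is an equivalence of their triples. If $P$ is Ore, then every characteristic pair extends to a triple, and every equivalence of pairs extends to an equivalence of triples.
\end{proposition}

\begin{proof}
These operators are equivalences by \eqref{eq.model}. Conversely, an equivalence $\Phi$ of models preserves the pure and unitary parts of $W$. Thus it maps $\cK$ onto $\cK'$, and it maps $\cR=\cF(\cR)\ominus\ran\Lambda$ onto $\cR'$. Let $X$ and $Y$ be these two restrictions. Comparing entries in $\Phi W_p=W'_p\Phi$ and $\Phi V=V'(1\otimes\Phi)$ shows that $(X,Y)$ is an equivalence of triples. It also shows, by induction on $k$, that $\Phi=1^{\otimes k}\otimes Y$ on level $k$.

Let $P$ be Ore. Triples exist by Theorem \ref{thm.Laca}. If $X$ is an equivalence of pairs, then $1\otimes X$ intertwines $\wt R$ with $\wt R'$ and $\Delta_T$ with $\Delta_{T'}$. It therefore restricts to a graded unitary $\cD\to\cD'$ that intertwines $D$ with $D'$. The uniqueness in Theorem \ref{thm.Laca} extends this restriction to the required $Y$.
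\end{proof}

The pure-row unitary component can be read off from the characteristic pair.

\begin{proposition}\label{prop.su}
Let $\cH_{su}$ be the closed span of the graded subspaces $\cM\subset\cK$ that reduce $R$ and for which $T$ maps $E\otimes\cM$ isometrically onto $\cM$. Then $\cH_{su}$ is the largest reducing subspace on which $W$ is pure and $V$ is a row unitary.
\end{proposition}

\begin{proof}
For such an $\cM$ we have $V=T$ on $E\otimes\cM$. Hence $V(E\otimes\cM)=\cM$ and $V^*\cM=E\otimes\cM$. These properties pass to closed spans, so $\cH_{su}$ is reducing and $V$ is a row unitary on it. Also $W$ is pure on $\cH_{su}\subset\cK$.

Conversely, let $\cM$ be reducing with $W|_\cM$ pure. Since $P_\cM$ commutes with $W$, each $W_p$ maps $\overline{P_\cM\cH_u}$ onto itself. This space is therefore zero, and $\cM\subset\cK$. If $V$ is a row unitary on $\cM$, then $\cM$ is one of the subspaces in the statement.
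\end{proof}

\begin{definition}
An isometric representation is a \emph{weak bi-shift} if $\cH_{uu}=\cH_{us}=\cH_{su}=\{0\}$. A characteristic pair or triple is \emph{reduced} if $\{0\}$ is the only subspace $\cM$ as in Proposition \ref{prop.su}.
\end{definition}

\begin{theorem}\label{thm.main}
Let $(W,V)$ be an isometric representation of an arbitrary self-similar graph $(P,E)$ on $\cH$. There is a unique decomposition into reducing subspaces
\[\cH=\cH_{uu}\oplus\cH_{us}\oplus\cH_{su}\oplus\cH_{ws}\]
on which $(W,V)$ is unitary-row unitary, unitary-pure, pure-row unitary and a weak bi-shift, respectively. Moreover:
\begin{enumerate}
\item The Fock construction is a bijection between the equivalence classes of unitary $P$-spaces and those of unitary-pure representations.
\item The model \eqref{eq.model} is a bijection between the equivalence classes of characteristic triples and those of representations with $\cH=\cH_{su}\oplus\cH_{ws}$. The pure-row unitary representations correspond to the triples in which $T$ is unitary. The weak bi-shifts correspond to the reduced triples.
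\item If $P$ is Ore, then (2) holds with characteristic pairs in place of triples. Restriction to $\cK$ is then a $*$-isomorphism from the commutant of the model onto the commutant of $\{Q_x,R_p,T_e\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\cH_{ws}=\cH_c\ominus\cH_{su}$. It is a weak bi-shift by the maximality in Propositions \ref{prop.three} and \ref{prop.su}. In any other such decomposition $\cH_1\oplus\dots\oplus\cH_4$, the first three summands lie in $\cH_{uu}$, $\cH_{us}$ and $\cH_{su}$. Their complements in these spaces are reducing subspaces of $\cH_4$ of the same three types, so they are zero. This proves uniqueness.

The Fock representation of a unitary $P$-space is unitary-pure, and the $P$-space is recovered as $\ker V^*$. Together with Proposition \ref{prop.three}, this gives (1). By Lemma \ref{lm.model}, a model satisfies $\cH=\cH_c$. So (2) and the first part of (3) follow from Propositions \ref{prop.three}, \ref{prop.equiv} and \ref{prop.su}.

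Both commutants in (3) are spanned by their unitaries. By Proposition \ref{prop.equiv}, restriction to $\cK$ is thus a well-defined surjective $*$-homomorphism. It is injective by Lemma \ref{lm.model}, because the kernel of an operator in the commutant is reducing.
\end{proof}

\section{Wold decomposition for actions of \texorpdfstring{$\bN$}{N}}

In this section, Hilbert spaces are separable, graphs are countable, and $P=\bN=\langle w\rangle$. Write $\sigma$ for the action of $w$ and $W=W_w$. Define the \emph{carry} $c(e)\geq0$ by $w|_e=w^{c(e)}$, so that $\wt W(e\otimes h)=\sigma e\otimes W^{c(e)}h$.

The \emph{carry graph} $C$ has vertex set $E^0$ and edges $(e,j)$, where $e\in E^1$ and $0\leq j<c(\sigma^{-1}e)$. The edge $(e,j)$ has range $r(e)$ and source $\sigma^{-j}s(e)$. Let $\cE=\ker W^*$, which is a graded subspace. Since $\ker W^{*k}=\bigoplus_{j<k}W^j\cE$, the formula
\[J\big((e,j)\otimes\xi\big)=e\otimes W^j\xi\]
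defines a graded unitary $J$ from $C\otimes\cE$ onto $\ker\wt W^*$.

\begin{definition}
The \emph{characteristic function} of $(W,V)$ is
\[\Theta(z)=P_\cE(I-zW^*)^{-1}VJ\in\cB(C\otimes\cE,\cE),\qquad z\in\bD.\]
For any graded space $\cE$, a Schur function $\Theta=\sum_kz^k\Theta_k$ with values in $\cB(C\otimes\cE,\cE)$ is \emph{admissible} if $\Theta_k$ maps degree $x$ into degree $\sigma^{-k}x$ for all $k$ and $x$. An \emph{equivalence} of two such functions is a graded unitary $X:\cE\to\cE'$ with $X\Theta(z)=\Theta'(z)(1\otimes X)$ for all $z$.
\end{definition}

\begin{theorem}\label{thm.N}
The characteristic functions of the isometric representations of $(\bN,E)$ are exactly the admissible functions. For two representations, restriction to $\cE$ is a bijection from the equivalences between their components $\cH_{su}\oplus\cH_{ws}$ onto the equivalences between their characteristic functions. The reducing subspaces of $\cH_{su}\oplus\cH_{ws}$ correspond to the graded direct summands of $\Theta$.
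\end{theorem}

\begin{proof}
We determine the characteristic pairs. A pure $\bN$-space is $R=M_z$ on $\cK=H^2(\cE)$, where $\cE$ is any graded space and $z^k\cE^x$ has degree $\sigma^kx$. The Wold decomposition of the isometry $\wt R$ gives
\[E\otimes\cK\cong H^2(C\otimes\cE)\oplus\bigcap_{k\geq0}\ran\wt R^k,\]
where $z^k\xi$ corresponds to $\wt R^kJ\xi$. Both summands are graded. If $RT=T\wt R$, then $T$ maps the second summand into $\bigcap_k\ran R^k=\{0\}$. Hence the contractions with $RT=T\wt R$ are exactly the operators that vanish on the second summand and equal $M_\Theta$ on the first, for a Schur function $\Theta$. Such a $T$ is graded if and only if $\Theta$ is admissible. Moreover $\Theta_k=P_\cE R^{*k}TJ$. So when $(R,T)$ comes from $(W,V)$, the function $\Theta$ is its characteristic function.

A graded unitary that intertwines $R$ with $R'$ is multiplication by a constant graded unitary $X:\cE\to\cE'$. The induced operator on $E\otimes\cK$ intertwines $\wt R$ with $\wt R'$ and sends $J\xi$ to $J'(1\otimes X)\xi$. So it respects the two summands above and acts on the first as the constant $1\otimes X$. Equivalences of pairs are therefore the same as equivalences of functions. Now apply Proposition \ref{prop.equiv} and Theorem \ref{thm.main}(3). The last claim follows by considering the projections in the commutant.
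\end{proof}

If $E$ has one vertex, then $C$ has $\sum_ec(e)$ loops and every Schur function is admissible. The classification then depends only on this total carry. For $BS(m,n)^+$, the total carry is $m$, and
\[C\otimes\cE=\cE^m,\qquad VJ(\xi_0,\dots,\xi_{m-1})=V_1\sum_{j<m}W^j\xi_j.\]

We now write out the model in this case. Given a Schur function $\Theta:\bD\to\cB(\cE^m,\cE)$, put $\Delta(\zeta)=(I-\Theta(\zeta)^*\Theta(\zeta))^{1/2}$ for almost every $\zeta\in\mathbb{T}$, and let
\[\cH_\Theta=H^2(\cE)\oplus\Big(\ell^2(\mathbb{F}_n^+)\otimes\overline{\Delta L^2(\cE^m)}\Big).\]
Define an isometry $\Pi:H^2(\cE)\to H^2(\cE^m)$ by
\[\Pi\Big(\sum_{j<m}z^jf_j(z^m)\Big)=\big(f_0(z^n),\dots,f_{m-1}(z^n)\big).\]
For the odometer semigroup this is just $\Pi f=f(z^n)$. For $f\in H^2(\cE)$ and $g\in\overline{\Delta L^2(\cE^m)}$, set
\begin{equation}\label{eq.BS}
\begin{aligned}
Wf&=zf, & V_if&=\Theta z^{i-1}\Pi f\oplus\big(\delta_\emptyset\otimes\Delta\zeta^{i-1}\Pi f\big),\\
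W(\delta_\mu\otimes g)&=\delta_{\nu}\otimes\zeta^kg,\quad & V_i(\delta_\mu\otimes g)&=\delta_{i\mu}\otimes g,
\end{aligned}
\end{equation}
where $\nu$ and $k$ are determined by $wv_\mu=v_\nu w^k$.

\begin{theorem}\label{thm.BS}
For every Schur function $\Theta:\bD\to\cB(\cE^m,\cE)$, the formulas \eqref{eq.BS} define an isometric representation of $BS(m,n)^+$. The component $\cH_{su}\oplus\cH_{ws}$ of any isometric representation of $BS(m,n)^+$ is equivalent to $\cH_\Theta$ for some $\Theta$. This function is unique up to $\Theta\mapsto X\Theta\,(X^*)^{\oplus m}$, where $X$ is a constant unitary. Furthermore:
\begin{enumerate}
\item $\cH_\Theta$ is a weak bi-shift if and only if $\Theta$ has no nonzero constant unitary summand.
\item $W$ is pure on $\cH_\Theta$ if and only if $\Theta$ is inner.
\item $\cH_\Theta$ is Nica-covariant if and only if $\Theta$ is a constant isometry.
\end{enumerate}
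\end{theorem}

\begin{proof}
We have $\wt R^{qn+i-1}(e_1\otimes z^j\xi)=e_i\otimes z^{qm+j}\xi$. So $\wt R$ is pure, and the identification in the proof of Theorem \ref{thm.N} sends $e_i\otimes f$ to $z^{i-1}\Pi f$. For $T=M_\Theta$ and $h\in H^2(\cE^m)$, we have $\|\Delta_Th\|=\|\Delta h\|_{L^2}$. Hence $D$ is multiplication by $\zeta$ on $\overline{\Delta H^2(\cE^m)}$. Its minimal unitary extension is multiplication by $\zeta$ on $\overline{\Delta L^2(\cE^m)}$. Thus \eqref{eq.BS} is the model \eqref{eq.model}, and the first assertions follow from Theorem \ref{thm.N}.

A summand of $\Theta$ gives a pure-row unitary representation exactly when its multiplication operator is unitary. This proves (1). The operator $W$ is pure exactly when $\Delta=0$, which proves (2).

For (3), the identity $W^*V=V\wt W^*$ always holds on $\ran\wt W$. So it holds everywhere if and only if $W^*VJ=0$. This is equivalent to $\Theta(0)=P_\cE VJ$ being an isometry, and it forces $\Theta$ to be constant.
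\end{proof}

\begin{remark}
The invariant does not involve $n$. For $m=1$, we obtain a bijection between the classes of weak bi-shifts of $\On$ and the classes of Popovici's weak bi-shifts, which preserves direct sums and commutants. In the Nica-covariant case, splitting $\cH_\Theta$ into $\cH_{su}\oplus\cH_{ws}$ amounts to the Wold decomposition of the row isometry $\Theta:\cE^m\to\cE$.
\end{remark}

The last three components can also be encoded together by a single unitary. Let $\cL=\ker V^*$. Since $WV=V\wt W$, the space $\ker(WV)^*$ has two orthogonal decompositions,
\[VJ\cE^m\oplus\cL=\cE\oplus W\cL.\]
Comparing them gives a unitary
\[U:\cE^m\oplus\cL\to\cE\oplus\cL,\qquad U(\xi,\eta)=\big(P_\cE(VJ\xi+\eta),\,W^*(VJ\xi+\eta)\big).\]

\begin{corollary}\label{cor.BCL}
For any Hilbert spaces $\cE$ and $\cL$, every unitary $U:\cE^m\oplus\cL\to\cE\oplus\cL$ arises from an isometric representation of $BS(m,n)^+$. For two representations, restriction to $\cE$ and $\cL$ is a bijection from the equivalences $\cH\ominus\cH_{uu}\to\cH'\ominus\cH'_{uu}$ onto the pairs of unitaries $(X,Y)$ with $(X\oplus Y)U=U'(X^{\oplus m}\oplus Y)$.
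\end{corollary}

\begin{proof}
For a representation, $U_{22}=W^*|_\cL$ and the transfer function of $U$ is $\Theta$. The operator $W^*$ maps a subspace $\cM$ isometrically onto itself if and only if $W\cM=\cM$. Hence the unitary part of $U_{22}$ acts on $\cN_0$, and the simple part of $U$ is the unitary attached to $\cH_c$.

Given any $U$, let $\Theta$ be its transfer function and let $U_0$ be the unitary part of $U_{22}$. Take the direct sum of $\cH_\Theta$ and the Fock representation of $U_0^*$. By Theorem \ref{thm.coll}, its unitary is $U$, up to an identification of $\cL$.

An equivalence clearly restricts to a pair $(X,Y)$ as stated. It is determined by this pair, since $\cE$ and $\cN_0$ generate $\cH\ominus\cH_{uu}$. Conversely, let $(X,Y)$ be given. Then $Y$ maps $\cN_0$ onto $\cN_0'$ and induces an equivalence $\cH_{us}\to\cH'_{us}$. Also $X$ is an equivalence of the transfer functions, so it extends to an equivalence $\cH_c\to\cH_c'$. This extension agrees with $Y$ on $\cL\cap\cH_c$ by the uniqueness in Theorem \ref{thm.coll}.
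\end{proof}

For $m=1$, the data are a unitary on $\cE\oplus\cL$ and the projection onto $\cE$, just as in \cite{BCL}. This has the following consequence, which is known for $n=1$; see \cite{BCL,Weber}. We write $\mathbb{K}$ for the compact operators on $\ell^2$.

\begin{corollary}
Let $\cA_n$ be the universal C*-algebra for isometric representations of $\On$, and let $\cI$ be its ideal generated by $a=I-WW^*$ and $b=I-\sum_iV_iV_i^*$. Then $\cI\cong\mathbb{K}\otimes C^*(\bZ*\bZ/2\bZ)$ for every $n$. In particular, $\cA_n$ is not exact.
\end{corollary}

\begin{proof}
Put $S_i=WV_i$. The projection
\[q=I-\sum_iS_iS_i^*=a+WbW^*=V_1aV_1^*+b\]
generates $\cI$, and $u=V_1a+bW^*$ is a unitary in $q\cA_nq$. The unitary $u$ and the projection $a$ define a $*$-homomorphism $\varphi:C^*(\bZ*\bZ/2\bZ)\to q\cA_nq$. In a representation, the map $(\xi,\eta)\mapsto\xi+W\eta$ identifies $\cE\oplus\cL$ with $q\cH$, and it carries $U$ to $u$ and $P_\cE$ to $a$. Every such pair occurs by Corollary \ref{cor.BCL}, so $\varphi$ is injective.

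By the same corollary, a unitary on $q\cH$ that commutes with $u$ and $a$ extends to a unitary that commutes with $\cA_n$. Hence $\ran\varphi$ and $q\cA_nq$ have the same commutant on $q\cH$, and thus the same weak closure, in every separable representation. Every bounded functional on $q\cA_nq$ is a vector functional of such a representation. By the Hahn-Banach theorem, $\varphi$ is onto.

By Theorem \ref{thm.Li}, the projections $\sum_{|\mu|<k}S_\mu qS_\mu^*\in\cI$ increase strongly to $I-P_{\cH_{uu}}$ in every representation, while $\cI$ vanishes on $\cH_{uu}$. By Dini's theorem they form an approximate unit for $\cI$. Since the elements $S_\mu qS_\nu^*$ are matrix units, $\cI\cong\mathbb{K}\otimes q\cA_nq$. Finally, $\bZ*\bZ/2\bZ$ contains a free group of rank two, whose full C*-algebra is not exact \cite{Wassermann}.
\end{proof}

We say that $(W,V)$ has a \emph{S\l oci\'nski decomposition} if it is a direct sum of unitary-row unitary, unitary-pure, pure-row unitary and pure-pure representations.

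\begin{proposition}\label{prop.Slo}
For $\On$, the row isometry $V$ is pure on $\cH_\Theta$ if and only if $\Theta(0)^{*k}\to0$ strongly. An isometric representation of $\On$ has a S\l oci\'nski decomposition if and only if its characteristic function $\Theta$ is inner and $\Theta(0)$ is the direct sum of a unitary and a contraction $A$ with $A^{*k}\to0$ strongly.
\end{proposition}

\begin{proof}
Let $\cM=\bigcap_k\ran V^{(k)}$ in $\cH_\Theta$, and let $\xi\in\cE$. Then $V_i^*\xi=0$ for $i\geq2$, and $W^*V_1^*\xi=V_n^*W^*\xi=0$. Hence $V_1^*\xi=\Theta(0)^*\xi$, and
\[\|P_\cM\xi\|=\lim_k\|V^{(k)*}\xi\|=\lim_k\|\Theta(0)^{*k}\xi\|.\]
So $\Theta(0)^{*k}\to0$ strongly if and only if $\cM\subset\ran W$. It remains to see that this inclusion forces $\cM=\{0\}$.

Write $h\in\cM$ as $\sum_{|\mu|=k}V_\mu h_\mu$ with $h_\mu\in\cM$. If $\mu\neq1\cdots1$, then $V_\mu=WV_\nu$ for some $\nu$ of length $k$. For the remaining word, $h_\mu\in\ran W$ and $V_1^kW=WV_n^k$. Thus $W^*h\in\ran V^{(k)}$ for every $k$, and $h=WW^*h\in W\cM$. Since also $W\cM\subset\cM$, we get $W\cM=\cM$. Therefore $\cM\subset\cH_{uu}=\{0\}$.

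By the uniqueness in Theorem \ref{thm.main}, a S\l oci\'nski decomposition exists if and only if $W$ and $V$ are both pure on $\cH_{ws}$. A unitary summand of $\Theta(0)$ is a constant summand of $\Theta$, because $\sum_k\Theta_k^*\Theta_k\leq I$ and $\sum_k\Theta_k\Theta_k^*\leq I$. The second claim now follows from the first and Theorem \ref{thm.BS}.
\end{proof}

\begin{remark}
The remaining Baumslag-Solitar monoids have the relation $w^nv_1w^m=v_1$ with $m,n\geq1$, and they reduce to Theorem \ref{thm.main} as well. Let $W$ and $V_1$ be isometries with $W^nV_1W^m=V_1$, and suppose that the $V_i=W^{i-1}V_1$, $1\leq i\leq n$, have orthogonal ranges. These ranges lie in $\cH_u$, since $V_i=W^{nk}V_iW^{mk}$ for all $k$.

Let $\widehat W$ be the minimal unitary extension of $W$, acting on $L^2(\cE)\oplus\cH_u$. The formula $\widehat V_i\widehat W^{-mk}h=W^{nk}V_ih$, for $h\in\cH$ and $k\geq0$, consistently defines a row isometry with range in $\cH_u$. It satisfies $\widehat W\widehat V_i=\widehat V_{i+1}$ for $i<n$ and $\widehat W\widehat V_n=\widehat V_1\widehat W^{-m}$. This is an isometric representation of a self-similar action of $\bZ$, and $L^2(\cE)\subset\cN_0$. It thus has the direct summand $\cF(L^2(\cE))$. We recover $\cH$ by replacing the zeroth level of this summand by $H^2(\cE)$. So, apart from a unitary-row unitary component and a unitary-pure component, the representation is determined by $\dim\ker W^*$.
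\end{remark}

\section{Examples}

We first illustrate the model, and then turn to the role of the hypotheses.

\begin{example}
Take $\cE=\mathbb{C}$ for $\On$. The functions $\theta$ in the closed unit ball of $H^\infty$ give pairwise inequivalent irreducible representations. Every irreducible representation with $\dim\ker W^*=1$ is one of these. They are weak bi-shifts unless $\theta$ is a unimodular constant, and $\theta=1$ gives \cite[Example 5.3]{Li}. For inner $\theta$, the representation acts on $H^2$ by
\[Wf=zf,\qquad V_if=z^{i-1}\theta(z)f(z^n).\]
\end{example}

\begin{example}
Let $\Theta$ be a constant contraction $A$. The resulting representation of $\On$ is a weak bi-shift exactly when $A$ is completely non-unitary, and its commutant is isomorphic to $\{A,A^*\}'$. The left regular representation corresponds to the unilateral shift, because there $\ker W^*$ is spanned by the basis vectors indexed by the powers of $v_1$.

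In \cite[Example 5.4]{Li}, the space $\ker W^*$ has a basis $b_1,b_2,\dots$ with $V_1b_{k+1}=b_k$ and $V_1b_1\in\cH_u$. That example therefore corresponds to the backward shift. In particular it is irreducible, and neither $W$ nor $V$ is pure on it.
\end{example}

\begin{example}
Let $P=\bN^d$ act on the set of loops $\{0,\dots,n-1\}^d$ by addition with carries, so that $p+e=p\cdot e+n\,p|_e$. Let $R$ be given by the coordinate shifts on $H^2(\bD^d,\cE)$. The unitary $e\otimes f\mapsto z^ef(z_1^n,\dots,z_d^n)$ identifies $\wt R$ with $R$. By Theorem \ref{thm.main}(3), the components $\cH_{su}\oplus\cH_{ws}$ with this pure part are classified by the contractive analytic functions $\bD^d\to\cB(\cE)$, up to conjugation by a constant unitary.
\end{example}

Among submonoids of groups, the Ore monoids are the only ones for which characteristic pairs are complete invariants for every self-similar action.

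\begin{example}\label{ex.Ore}
Let $P$ be a submonoid that generates a group $G$, and suppose that $Pa\cap Pb=\emptyset$ for some $a,b\in P$. Let $E$ be a single loop $e$, with $p|_e=p$. Since $P$ is not a group, $\bigcap_ppP=\emptyset$. So the left regular representation $\lambda$ on $\ell^2(P)$ is pure, and $(\lambda,0)$ is a characteristic pair with $D=\lambda$.

Neither $g=ab^{-1}$ nor $g^{-1}$ lies in $P^{-1}P$. For $t\in\{0,\frac12\}$, the function
\[\psi_t=\delta_1+t(\delta_g+\delta_{g^{-1}})\]
is positive definite on $G$, because its matrix is $I+t(\rho+\rho^*)$ for a permutation matrix $\rho$. Let $Z^t$ be the associated unitary representation, with cyclic vector $\xi$. The vectors $Z^t_p\xi$ for $p\in P$ are orthonormal, so $Z^t$ is a minimal unitary extension of $\lambda$.

Suppose that $(X,Y)$ is an equivalence of $(\lambda,0,Z^0)$ with $(\lambda,0,Z^{1/2})$. Let $P^\times$ be the group of units of $P$. As $X$ commutes with $\lambda$, it maps $\ell^2(P^\times)=\bigcap_{p\notin P^\times}\ker\lambda_p^*$ onto itself. The unitary $Y$ extends $X$ and intertwines $Z^0_g$ with $Z^{1/2}_g$. However, the compression of $Z^t_g$ to $\ell^2(P^\times)$ has entries $\psi_t(y^{-1}gy')$ for $y,y'\in P^\times$. It is zero for $t=0$ and nonzero for $t=\frac12$, which is a contradiction. The two models are therefore inequivalent weak bi-shifts with the same characteristic pair.
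\end{example}

As in \cite{Li}, we have required the $V_i$ to have orthogonal ranges. For arbitrary homomorphisms of $\On$ into the isometries, the decomposition of Proposition \ref{prop.three} and the invariants both fail, even when $W$ is unitary.

\begin{example}\label{ex.orth}
Let $n\geq2$ and $\omega_k=\exp(2\pi i/n^k)$, and choose $\alpha,\beta>0$ with $\alpha^2+\beta^2=1$. On a space with orthonormal basis $f,g_0,g_1,\dots$, define $Wf=f$, $Wg_k=\omega_kg_k$, and
\[V_1f=\beta g_0-\alpha g_1,\qquad V_1g_0=\alpha g_0+\beta g_1,\qquad V_1g_k=g_{k+1}\quad(k\geq1).\]
Then $W$ is unitary, $V_1$ is an isometry, and $W^nV_1=V_1W$. Each $V_i=W^{i-1}V_1$ has range $f^\perp$. The vector $f$ spans $\ker V_1^*$, and it is cyclic because $V_1f$ and $V_2f$ span the same space as $g_0$ and $g_1$. So the representation is irreducible.

The vectors $V_1g_0$ and $V_2g_0$ also span that space. It follows that, for every $k\geq1$, the ranges of the $V_\mu$ with $|\mu|=k$ have closed span $f^\perp$. These spans neither fill $\cH$ nor shrink to zero, so there is no splitting into a row unitary part and a pure part. Moreover, $\ker W^*=\{0\}$, $\bigcap_i\ker V_i^*=\mathbb{C}f$ and $Wf=f$ for every $\beta$. Yet different values of $\beta$ give inequivalent representations, since $\beta=\|P_{\ker(W-I)}V_1f\|$.
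\end{example}

\end{document}
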